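\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\sgn}{\mathsf{sgn}}

\begin{document}
\title{Weighted Majority Votes Under Noise and Erasures: The Optimal Constant in Peres's Inequality and Near-Optimal Bounds at Every Noise Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{weighted majority vote} outputs the sign of a sum of independent inputs. Peres proved that if unbiased binary inputs are flipped with probability $\epsilon\le 1/2$, the outcome changes with probability at most $C\sqrt{\epsilon}$, whatever the weights. His bound exceeds the value for simple majority by about $25\%$ at small noise. The same gap appears in \emph{non-interactive correlation distillation} (NICD) with erasures. To reduce it, we split the inputs into blocks and score each block by its rank against an independent copy of itself. Each score is dominated by a uniform random variable. This shows that the optimal constant in Peres's inequality is $C=1/\sqrt2$. It also determines the worst-case noise sensitivity to within $3\%$ at every noise rate, both for binary inputs and for arbitrary product distributions. For NICD with odd decision rules, it determines the optimal correlation to within $7\%$ at every observation probability $p\le1/2$, and exactly at $p=1/4$. The dimension-free ``Majority is Least Stable'' and NICD conjectures assert that the last few percent can be removed for binary inputs. We do not prove these conjectures.
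\end{abstract}

\section{Introduction}
Taking the sign of a sum is one of the simplest ways to fuse many observations into one decision. It appears in elections, distributed detection and learning. The inputs may be corrupted or lost, so one wants guarantees that depend neither on the number of voters nor on their weights. Such guarantees are known up to constant factors. In this work, we study the extremal values themselves.

\subsection{Noise Sensitivity of Weighted Majority Votes}
The \emph{noise sensitivity} of a vote is the probability that noise changes its outcome. Benjamini, Kalai and Schramm \cite{BKS} bounded it by $O(\epsilon^{1/4})$ for unbiased bits flipped with probability $\epsilon$. Peres \cite{Peres} obtained $2\sqrt\epsilon$, with asymptotic constant $\sqrt{2/\pi}$ as $\epsilon\to0$. Simple majority has asymptotic constant $2/\pi$. Peres's theorem underlies algorithms for learning functions of halfspaces \cite{KOS}. It was extended in \cite{BOW} to arbitrary product distributions, with the bound $\frac54\sqrt\delta$ when inputs are resampled with probability $\delta$.

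It was conjectured in \cite{BKS} that simple majority is the most sensitive vote for each odd number of voters. This is false \cite{Gopi,Jain}, and the noise rates at which it fails are nearly characterized in \cite{KKM}. A dimension-free version remains open \cite{Gopi}, \cite[Conjecture 1]{KKM}: the noise sensitivity should never exceed $\frac2\pi\arcsin\sqrt\epsilon$. Near $\epsilon=1/2$, the question is governed by the Fourier weight on degrees zero and one. This weight is conjectured to be at least $2/\pi$. The lower bound $1/2$ of \cite{GL} was improved in \cite{DDS}, and recently to $0.551$ in \cite{FW}.

\subsection{Correlation Distillation Under Erasures}
In the erasure problem of Yang \cite{Yang}, one party computes an unbiased bit from a uniform string. A second party sees each coordinate with probability $p$ and tries to guess that bit. For $p\ge1/2$, O'Donnell and Wright \cite{OW} showed that the best correlation is $p$. For $p<1/2$, it lies between $\frac2\pi\arcsin\sqrt p$ and $\sqrt p$ by Witsenhausen's bounds \cite{Wit}. The lower value is asymptotically optimal among functions with small influences \cite{Mossel}.

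Majority need not be optimal for a fixed length $n$ \cite{IX}, although it is optimal when $p$ is below a threshold of order $1/n^2$ \cite{KKM}. The lower value is conjectured to be the dimension-free optimum \cite[Conjecture 2]{KKM}.

\subsection{Contributions and Organization}
We use the resampling probability $\delta$ as a common parameter, with $\delta=2\epsilon$ for bit flips and $\delta=2p$ for erasures. The limiting value for simple majority is then
\begin{equation}\label{eq:gamma}
\gamma(\delta)=\frac1\pi\arccos(1-\delta)=\frac2\pi\arcsin\sqrt{\delta/2}.
\end{equation}
Let $U,U_1,U_2,\ldots$ be independent and uniform on $[-1,1]$, and put
\begin{equation}
\Sigma_m=U_1+\cdots+U_m,\qquad a_m=\E|\Sigma_m|.
\end{equation}
We consider three scenarios. In each one, the quantity of interest is at most $a_m/m$ when $\delta=1/m$. This value equals $\gamma(\delta)$ for $m=1,2$ and exceeds it by less than $2.4\%$ for every $m$. The results for general $\delta$ are as follows.

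\begin{itemize}
\item \textbf{Arbitrary product distributions}: The worst-case noise sensitivity is within a factor $1.03$ of $\gamma(\delta)$ for $\delta\le1/2$, and of $\delta/(1+\delta)$ for $\delta\ge1/2$. The constant $5/4$ of \cite{BOW} improves to $0.51$, and it cannot be below $1/2$.

\item \textbf{Unbiased binary inputs}: The noise sensitivity is at most $\sqrt{\epsilon/2}$, and the constant $1/\sqrt2$ is optimal. The dimension-free conjecture holds up to a factor $1.03$ for all $\epsilon\le1/2$.

\item \textbf{Erasures}: For every odd decision rule, whether or not it is a weighted majority, the correlation is at most $1.07\,\gamma(2p)$ for all $p\le1/2$. At $p=1/4$, the optimum over odd rules is exactly $1/3$.
\end{itemize}

The random partition into blocks is due to Peres \cite{Peres}, who assigns a sign to each block. The new step is to assign a rank instead, and to control it by a probabilistic form of Landau's inequality for tournament scores \cite{Landau}. Representing an erased string through two binary strings is an idea we take from \cite{OW}.

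\emph{Organization}: Section II introduces the models. Section III constructs the block scores. Sections IV and V treat resampling noise and erasures, respectively. Section VI compares the bounds numerically, and Section VII concludes. Proofs are given in the Appendix.

\section{Voting and Noise Models}
\subsection{Voting Model}
Let $X_1,\ldots,X_n$ be independent real random variables with arbitrary distributions, and let $t\in\mathbb R$. A \emph{weighted majority vote} is
\begin{equation}
f(X)=\begin{cases}1,&X_1+\cdots+X_n\ge t,\\-1,&\text{otherwise}.\end{cases}
\end{equation}
The weights are absorbed into the $X_i$. The vote has \emph{unbiased binary inputs} if $X_i=w_ix_i$, where $x$ is uniform on $\{-1,1\}^n$ and the $w_i$ are arbitrary.

A function on $\{-1,1\}^n$ is \emph{odd} if $f(-x)=-f(x)$. Its Fourier coefficients $\hat f(S)$ then vanish for even $|S|$. We use the convention $\sgn(0)=0$.

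\subsection{Noise Model}
We write $T\sim\delta$ for a random subset of $\{1,\ldots,n\}$ that contains each index independently with probability $\delta$. Let $X'$ be an independent copy of $X$. Let $X^T$ agree with $X'$ on $T$ and with $X$ elsewhere. The noise sensitivity is
\begin{equation}
\NS_\delta(f)=\Prob[f(X)\ne f(X^T)],\qquad T\sim\delta.
\end{equation}
For unbiased binary inputs, this noise flips each bit with probability $\epsilon=\delta/2$.

Let $W_k$ be the squared norm of the degree-$k$ part in the orthogonal (Hoeffding) decomposition of $f$. Then $\sum_kW_k=1$, and \cite[Ch.~8]{OD}
\begin{equation}\label{eq:spectral}
\NS_\delta(f)=\frac12\sum_{k\ge1}W_k\bigl(1-(1-\delta)^k\bigr).
\end{equation}
By Sheppard's formula, the noise sensitivity of simple majority tends to $\gamma(\delta)$ as $n\to\infty$ \cite[Ch.~5]{OD}.

In the erasure model, $x$ is uniform on $\{-1,1\}^n$. Independently for each $i$, the observation $z_i$ equals $x_i$ with probability $p$ and $0$ otherwise. For $f:\{-1,1\}^n\to[-1,1]$, the best correlation of a guess with $f(x)$ is
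\begin{equation}
\Phi_p(f)=\E\bigl|\E[f(x)\mid z]\bigr|.
\end{equation}
For simple majority, this also tends to $\gamma(2p)$ as $n\to\infty$ \cite{KKM}.

\section{Block Rank Aggregation: Design}
The idea is to express the quantity of interest as the correlation of $f$ with a score that depends on one block of inputs. Scores of disjoint blocks are independent, so $f$ cannot correlate strongly with all of them.

\subsection{Score Design}
Let $Z,Z'$ be independent and identically distributed. Let $\kappa$ be a measurable kernel with $|\kappa|\le1$ and $\kappa(u,v)=-\kappa(v,u)$. We call
\begin{equation}
(\text{Block score})\qquad V=\E[\kappa(Z,Z')\mid Z]
\end{equation}
a \emph{score}. For $\kappa(u,v)=\sgn(u-v)$, it is the centered rank of $Z$.

\begin{lemma}\label{lem:score}
Every score satisfies $\E\psi(V)\le\E\psi(U)$ for all continuous convex $\psi$. In particular, $\E V^2\le1/3$.
\end{lemma}
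\begin{proof}
Antisymmetry gives $\E V=0$. Fix $s\in[-1,1]$. Let $A$ be the set of values of $Z$ for which $V>s$, and let $\alpha=\Prob(Z\in A)$. The contribution of $A\times A$ vanishes by antisymmetry, so
\[
\E[V\mathbf 1_A(Z)]=\E[\kappa(Z,Z')\mathbf 1_A(Z)\mathbf 1_{A^c}(Z')]\le\alpha(1-\alpha).
\]
Hence
\[
\E(V-s)_+\le\alpha(1-s-\alpha)\le\tfrac14(1-s)^2=\E(U-s)_+.
\]
Both variables lie in $[-1,1]$ and have mean zero. A continuous convex function on $[-1,1]$ is a uniform limit of affine functions plus nonnegative combinations of the functions $(\cdot-s)_+$. The claim follows.
\end{proof}

\subsection{Aggregator Design}
The aggregator adds the scores of $m$ disjoint blocks. When $1/\delta$ is not an integer, a smaller block is left over. The second part of the next lemma accounts for it.

\begin{lemma}\label{lem:sum}
Let $V_1,\ldots,V_m$ be independent scores. Then $\E|V_1+\cdots+V_m|\le a_m$. If $m\ge2$ and $V_0$ is independent of these scores, then
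\begin{equation}
\E|V_0+V_1+\cdots+V_m|\le a_m\Bigl(1+\frac{3\,\E V_0^2}{2m}\Bigr).
\end{equation}
\end{lemma}
\noindent\emph{Proof:} See Appendix \ref{app:sum}.

The first values of $a_m$ are
\begin{equation}\label{eq:values}
a_1=\tfrac12,\quad a_2=\tfrac23,\quad a_3=\tfrac{13}{16},\quad a_4=\tfrac{14}{15}.
\end{equation}
For all remaining values we use the following estimate. Put
\begin{equation}
c=\sqrt{\frac{2}{3\pi}},\qquad \varphi(\delta)=\frac{c}{\sqrt\delta}\Bigl(1+\frac{\delta}{12}\Bigr).
\end{equation}

\begin{lemma}\label{lem:am}
For $m\ge2$, we have $a_m\le\varphi(1/m)$. For $0<\delta\le1$,
\begin{equation}\label{eq:phigamma}
\delta\varphi(\delta)\le\sqrt{\pi/3}\;\gamma(\delta)<1.0234\,\gamma(\delta).
\end{equation}
\end{lemma}
\noindent\emph{Proof:} See Appendix \ref{app:am}.

\section{Sensitivity Analysis Under Resampling Noise}
\subsection{Arbitrary Product Distributions}
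Let $L$ be the piecewise linear function on $(0,1]$ with nodes $L(1/m)=a_m$, $m\ge1$. Define
\begin{equation}
\lambda(\delta)=\begin{cases}\gamma(\delta),&0<\delta\le1/2,\\ \delta/(1+\delta),&1/2\le\delta\le1.\end{cases}
\end{equation}

\begin{theorem}\label{thm:product}
Every weighted majority vote over every product distribution satisfies $\NS_\delta(f)\le\delta L(\delta)$ for $0<\delta\le1$. Moreover,
\begin{equation}\label{eq:product}
\lambda(\delta)\le\sup\NS_\delta(f)\le1.03\,\lambda(\delta),
\end{equation}
where the supremum is over all $n$, all distributions and all votes. The supremum equals $1/3$ at $\delta=1/2$, and it is at most $0.51\sqrt\delta$ for every $\delta$.
\end{theorem}
\noindent\emph{Proof:} See Appendix \ref{app:product}.

For comparison, we restate the bound that Peres's partition gives.

\begin{lemma}[\cite{Peres}; see also {\cite[Sec.~5.5]{OD}}]\label{lem:peres}
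Let $\xi_1,\xi_2,\ldots$ be independent uniform signs. A weighted majority vote with unbiased binary inputs satisfies
\begin{equation}
\NS_{1/m}(f)\le\frac1{2m}\E|\xi_1+\cdots+\xi_{2m}|.
\end{equation}
\end{lemma}

\begin{remark}[Effect of Ranking]
As $m\to\infty$, the bound in Lemma \ref{lem:peres} exceeds $\gamma(1/m)$ by the factor $\sqrt{\pi/2}\approx1.253$. In Theorem \ref{thm:product} the factor is $\sqrt{\pi/3}\approx1.023$. Nothing more can be gained from a single fixed partition. Indeed, the proof shows that
\[
\sum_{i=1}^n\Prob[f(X)\ne f(X^{\{i\}})]\le a_n,
\]
with equality when $t=0$ and the inputs are uniform on $[-1,1]$. Thus $a_n$ is the exact maximum total influence of a vote with $n$ arbitrary independent inputs.
\end{remark}

\subsection{Unbiased Binary Inputs}
Over arbitrary distributions, the sensitivity can exceed $\gamma(\delta)$. For example, $\lambda(3/4)=3/7$, whereas $\gamma(3/4)<0.42$. With unbiased binary inputs, a vote can be made odd, and this sharpens the bound for $\delta>1/2$.

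\begin{theorem}\label{thm:binary}
Consider a weighted majority vote with unbiased binary inputs, each flipped with probability $\epsilon\in(0,1/2]$. Then
\begin{align}
\NS_{2\epsilon}(f)&\le\sqrt{\epsilon/2},\label{eq:peres}\\
\NS_{2\epsilon}(f)&\le1.03\cdot\frac2\pi\arcsin\sqrt\epsilon.\label{eq:mils}
\end{align}
The constant $1/\sqrt2$ in \eqref{eq:peres} is optimal.
\end{theorem}
\noindent\emph{Proof:} See Appendix \ref{app:binary}.

\begin{remark}[Effect of Symmetry]
The proof gives $1-2\NS_{1-\rho}(f)\ge\frac59\rho+\frac49\rho^3$ for $0\le\rho\le1/2$. Applying this to the odd form of $f$ and letting $\rho\to0$ yields $W_0+W_1\ge5/9$, slightly above the bound $0.551$ of \cite{FW}.
\end{remark}

\section{Predictability Analysis Under Erasures}
In this section, $f$ is no longer assumed to be a weighted majority. The inputs of a block then have no natural order. Instead, the optimal guessing rule itself supplies the antisymmetric kernel.

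\begin{theorem}\label{thm:erasure}
Let $f:\{-1,1\}^n\to[-1,1]$ be odd. Then $\Phi_{1/(2m)}(f)\le a_m/m$ for every integer $m\ge1$, and
\begin{equation}\label{eq:erasure}
\Phi_p(f)\le1.07\cdot\frac2\pi\arcsin\sqrt p,\qquad 0<p\le\frac12.
\end{equation}
In particular, the supremum of $\Phi_{1/4}(f)$ over all $n$ and all odd $f$ equals $1/3$.
\end{theorem}
\noindent\emph{Proof:} See Appendix \ref{app:erasure}.

\begin{remark}[Effect of Oddness]
The conjecture in \cite{KKM} concerns all unbiased functions, while Theorem \ref{thm:erasure} concerns odd ones. If the guessing rule is odd, only the odd part of $f$ contributes. So the theorem covers every protocol in which at least one party uses an odd rule. For a general unbiased $f$, the even part has no Fourier coefficients below degree two. Its conditional mean given $z$ therefore has $L^2$ norm at most $p$. Thus \eqref{eq:erasure} holds for all unbiased $f$ after adding $p$ to the right-hand side.
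\end{remark}

\section{Numerical Results}
Table \ref{tab:compare} evaluates the bounds at $\delta=1/m$, and Lemma \ref{lem:peres} serves as the baseline. The ratio is that of $a_m/m$ to the value $\gamma(1/m)$ attained in the limit by simple majority. The two agree at $m=2$, where the baseline is $12.5\%$ too large.

\begin{table}[h]
\centering
\caption{Bounds at $\delta=1/m$.}\label{tab:compare}
\begin{tabular}{c|cccc}
$m$&Lemma \ref{lem:peres}&$a_m/m$&$\gamma(1/m)$&Ratio\\\hline
2&0.3750&0.3333&0.3333&1\\
3&0.3125&0.2708&0.2677&1.012\\
4&0.2734&0.2333&0.2301&1.014\\
5&0.2461&0.2082&0.2048&1.016
\end{tabular}
\end{table}

\section{Concluding Remarks}
Ranking blocks of voters gives the optimal constant in Peres's inequality and locates three worst-case curves to within a few percent. The remaining gaps are open. Since the estimate for a fixed partition is sharp, closing them requires comparing different partitions. It would also be interesting to remove oddness from Theorem \ref{thm:erasure}, and to decide whether the lower bound in \eqref{eq:product} is the exact worst case.

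\appendix
\subsection{Proof of Lemma \ref{lem:sum}}\label{app:sum}
Conditionally on the other variables, the absolute value of the sum is convex in $V_j$. By Lemma \ref{lem:score}, we may replace $V_1,\ldots,V_m$ by $U_1,\ldots,U_m$, one at a time. This proves the first claim and bounds the second expectation by $\E|\Sigma_m+V_0|$.

The density of $\Sigma_m$ is symmetric and unimodal. Its maximum is
\[
d_m=\tfrac12\Prob(|\Sigma_{m-1}|\le1).
\]
The even function $v\mapsto\E|\Sigma_m+v|$ has second derivative at most $2d_m$. Hence
\begin{equation}\label{eq:quadratic}
\E|\Sigma_m+v|\le a_m+d_mv^2.
\end{equation}
The function $H(u)=\Prob(|\Sigma_{m-1}|\le u)$ is concave for $u\ge0$, with $H(0)=0$ and $H(1)=2d_m$. Therefore
\[
a_m=m\,\E[U_m\sgn(\Sigma_m)]=m\int_0^1uH(u)\,du\ge\frac{2md_m}{3}.
\]
Substituting this into \eqref{eq:quadratic} completes the proof.

\subsection{Proof of Lemma \ref{lem:am}}\label{app:am}
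The power series of $\arcsin$ has nonnegative coefficients, so
\[
\gamma(\delta)\ge\frac{\sqrt{2\delta}}{\pi}\Bigl(1+\frac\delta{12}\Bigr).
\]
Since $c=\sqrt{\pi/3}\cdot\sqrt2/\pi$, this is \eqref{eq:phigamma}.

Integrating the density of $\Sigma_m$ gives
\[
a_m=\frac{2^{1-m}}{(m+1)!}\sum_{k=0}^m(-1)^k\binom mk(m-2k)_+^{m+1}.
\]
This yields \eqref{eq:values}, and hence
\begin{equation}\label{eq:small}
\frac{a_2}{\varphi(1/2)}<0.9824,\ \ \frac{a_3}{\varphi(1/3)}<0.9908,\ \ \frac{a_4}{\varphi(1/4)}<0.9924.
\end{equation}

Now let $m\ge5$, $\beta=m\pi^2/6$ and $s(u)=\sin u/u$. The Fourier formula for the first absolute moment is
\[
a_m=\frac2\pi\int_0^\infty\frac{1-s(u)^m}{u^2}\,du.
\]
For $0\le u<\pi$, the product formula for the sine gives
\[
-\ln s(u)=\sum_{k\ge1}\frac{\zeta(2k)}{k}\Bigl(\frac u\pi\Bigr)^{2k}\le-\zeta(2)\ln\Bigl(1-\frac{u^2}{\pi^2}\Bigr).
\]
Thus $s(u)^m\ge(1-u^2/\pi^2)^\beta$ on this interval. For $u\ge\pi$, we use $s(u)^m\ge-u^{-m}$. Integration by parts shows that
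\[
\int_0^\infty\frac{1-(1-v^2)_+^\beta}{v^2}\,dv=\sqrt\pi\,\frac{\Gamma(\beta+1)}{\Gamma(\beta+1/2)}.
\]
Consequently,
\[
a_m\le\frac{2}{\pi^{3/2}}\frac{\Gamma(\beta+1)}{\Gamma(\beta+1/2)}+\frac{2}{(m+1)\pi^{m+2}}.
\]
We apply the Wallis-ratio estimate \cite[Appendix A.1]{FW}
\[
\frac{\Gamma(\beta+1)^2}{\Gamma(\beta+1/2)^2}\le\beta+\frac14+\frac1{32\beta+8},\qquad\beta>0.
\]
Since $\beta>8.2$, it follows that
\begin{align*}
a_m&\le c\sqrt{m+0.155}+\frac{\pi^{-7}}{\sqrt m}\\
&\le c\sqrt m+\frac{0.0775\,c+\pi^{-7}}{\sqrt m}.
\end{align*}
Finally, $0.0775\,c+\pi^{-7}<c/12$, so $a_m\le\varphi(1/m)$.

\subsection{Proof of Theorem \ref{thm:product}}\label{app:product}
We first treat $\delta=1/m$. For a fixed set $T$, put
\[
A_T=\sum_{i\in T}X_i,\qquad A_T'=\sum_{i\in T}X_i',
\]
and define the score $V_T=\E[\sgn(A_T-A_T')\mid A_T]$. The vote is a nondecreasing function of the sum of its inputs. Hence
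\[
\mathbf 1\{f(X)\ne f(X^T)\}=\tfrac12\bigl(f(X)-f(X^T)\bigr)\sgn(A_T-A_T').
\]
Exchanging $X$ and $X'$ on $T$ preserves their joint law, so
\begin{equation}\label{eq:identity}
\Prob[f(X)\ne f(X^T)]=\E[f(X)V_T].
\end{equation}
For any partition $T_1,\ldots,T_m$, the corresponding scores are independent. By \eqref{eq:identity} and Lemma \ref{lem:sum},
\[
\sum_{j=1}^m\Prob[f(X)\ne f(X^{T_j})]\le\E\Bigl|\sum_{j=1}^mV_{T_j}\Bigr|\le a_m.
\]
Assign each index to a uniformly random block, independently. Then each $T_j\sim1/m$, and so $m\NS_{1/m}(f)\le a_m$.

Next we interpolate. By \eqref{eq:spectral},
\[
\frac{\NS_\delta(f)}{\delta}=\frac12\sum_{k\ge1}W_k\sum_{j=0}^{k-1}(1-\delta)^j
\]
is convex on $(0,1]$. It is at most $L$ at every node, and therefore everywhere. This proves $\NS_\delta(f)\le\delta L(\delta)$.

To compare $L$ with $\gamma$, consider an interval $[u^2,v^2]=[\frac1{m+1},\frac1m]$ with $m\ge2$. The chord of $\delta^{-1/2}$ on this interval is
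\[
\frac{u^2+uv+v^2-\delta}{uv(u+v)}.
\]
Multiplying by $\sqrt\delta$ and maximizing shows that the chord is at most $K_m\delta^{-1/2}$, where
\[
K_m=\frac2y\Bigl(\frac{1+y}{3}\Bigr)^{3/2},\qquad y=\frac{m+1}m+\sqrt{\frac{m+1}m}.
\]
This expression increases with $y\ge2$. We have $K_2<1.0155$, $K_3<1.0078$, and $K_m<1.0047$ for $m\ge4$. Since $\sqrt\delta$ is concave, the chord of $\varphi$ is at most $K_m\varphi$. By Lemma \ref{lem:am} and \eqref{eq:small}, the ratio $\delta L(\delta)/\gamma(\delta)$ is at most
\[
\begin{cases}
0.9908\cdot1.0155\cdot1.0234,&m=2,\\
0.9924\cdot1.0078\cdot1.0234,&m=3,\\
1.0047\cdot1.0234,&m\ge4.
\end{cases}
\]
Each product is below $1.03$. On $[1/2,1]$, we have $L(\delta)=(5-2\delta)/6$, and thus $(1+\delta)L(\delta)\le49/48<1.03$. This proves the upper bound in \eqref{eq:product}.

Simple majority gives the lower bound for $\delta\le1/2$. For $\delta\ge1/2$, let $t=0$, and let $X_i$ equal $\pm3^{-i}$ with probability $q/2$ each and $0$ otherwise. The vote is the sign of the first nonzero input. Consider the first index at which $X$ or $X^T$ is nonzero. As $n\to\infty$, this index lies outside $T$ with probability
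\[
\frac{(1-\delta)q}{(1-\delta)q+\delta(2q-q^2)}.
\]
In that case the two votes agree. Otherwise they are uncorrelated, by sign symmetry. Letting $q\to0$, their correlation tends to $(1-\delta)/(1+\delta)$. Hence $\NS_\delta(f)\to\delta/(1+\delta)$.

At $\delta=1/2$, both $\delta L(\delta)$ and $\lambda(\delta)$ equal $1/3$. Finally, $\gamma(\delta)/\sqrt\delta$ is increasing, so
\begin{equation}\label{eq:lownoise}
1.03\,\gamma(\delta)\le1.03\,\frac{\sqrt2}{3}\sqrt\delta<0.49\sqrt\delta,\qquad\delta\le\tfrac12.
\end{equation}
For $\delta\ge1/2$, we have $\sqrt\delta\,(5-2\delta)/6\le\frac59\sqrt{5/6}<0.51$.

\subsection{Proof of Theorem \ref{thm:binary}}\label{app:binary}
Put $\delta=2\epsilon$. For $\delta\le1/2$, both inequalities follow from Theorem \ref{thm:product} and \eqref{eq:lownoise}. It remains to treat $\rho=1-\delta\in[0,1/2]$.

Perturb the threshold so that no input lies on it, without changing $f$. Then
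\[
\tilde f(x_0,x)=x_0f(x_0x)
\]
is an odd weighted majority vote. Passing from $f$ to $\tilde f$ moves the weight of each even degree $k$ to degree $k+1$. By \eqref{eq:spectral}, this cannot decrease the noise sensitivity. We may therefore assume that $f$ is odd.

Let $G(\rho)=1-2\NS_{1-\rho}(f)=\sum_{k\text{ odd}}W_k\rho^k$. Then $G(1)=1$, and Theorem \ref{thm:product} gives $G(1/2)\ge1/3$. The ratio $G(\rho)/\rho$ is a convex function of $\rho^2$. For $\rho^2\le1/4$, it lies above the line through its values at $\rho^2=1/4$ and $\rho^2=1$. Thus
\begin{equation}\label{eq:cubic}
G(\rho)\ge\frac83\rho(1-\rho^2)G(\tfrac12)+\frac{\rho(4\rho^2-1)}3\ge\frac59\rho+\frac49\rho^3.
\end{equation}

The power series of $1-\sqrt{1-\rho}$ and $\arcsin\rho$ have nonnegative coefficients. Evaluating their remainders at $\rho=1/2$ gives, on $[0,1/2]$,
\[
1-\sqrt{1-\rho}\le\tfrac12\rho+0.172\rho^2,\qquad\arcsin\rho\le\rho+0.19\rho^3.
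\]
The quadratic $\frac1{18}-0.172\rho+\frac49\rho^2$ has negative discriminant. So \eqref{eq:cubic} implies $G(\rho)\ge1-\sqrt{1-\rho}$, which is \eqref{eq:peres}.

Since $\gamma(1-\rho)=\frac12-\frac1\pi\arcsin\rho$, we also obtain
\[
1.03\,\gamma(1-\rho)-\NS_{1-\rho}(f)\ge0.015-0.0502\rho+0.159\rho^3.
\]
The minimum of the right-hand side over $\rho\ge0$ exceeds $0.004$. This proves \eqref{eq:mils}. Every unbiased vote attains equality in \eqref{eq:peres} at $\epsilon=1/2$, so the constant is optimal.

\subsection{Proof of Theorem \ref{thm:erasure}}\label{app:erasure}
Put $\delta=2p$ and $\Phi=\Phi_p(f)$. Let $g(z)=\sgn\,\E[f(x)\mid z]$ be the optimal guess, and let $h(x)=\E[g(z)\mid x]$. Both functions are odd, and $\Phi=\E[fh]$.

For a set $T$, extend vectors indexed by $T$ by zeros. With $y$ an independent uniform string, define
\[
V_T(x)=\E_y\,g\Bigl(\frac{x_T-y_T}{2}\Bigr).
\]
Since $g$ is odd, the kernel is antisymmetric, and $V_T$ is a score. Given $x$, the variable $(x_i-y_i)/2$ equals $x_i$ or $0$, each with probability $1/2$. Therefore
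\begin{equation}\label{eq:h}
h=\E_{T\sim\delta}V_T,\qquad\Phi=\E_{T\sim\delta}\E[fV_T].
\end{equation}
If $\delta=1/m$, a uniformly random partition and Lemma \ref{lem:sum} give $m\Phi\le a_m$. For $m=2$, this matches the limit $1/3$ of simple majority.

For general $\delta$, we need two Fourier estimates. Suppose that $h=\E_{T\sim r}u_T$, where $u_T$ depends only on $x_T$. Then $\hat u_T(S)=0$ unless $S\subseteq T$, which has probability $r^{|S|}$. By Cauchy--Schwarz, $\hat h(S)^2\le r^{|S|}\E_T\hat u_T(S)^2$. Apply this to \eqref{eq:h}, and also to $h=\E_{T\sim p}\,g(x_T)$. Lemma \ref{lem:score} and $|g|\le1$ give
\begin{equation}\label{eq:smooth}
\sum_S\delta^{-|S|}\hat h(S)^2\le\frac13,\qquad\sum_Sp^{-|S|}\hat h(S)^2\le1.
\end{equation}

\emph{Case 1: $\delta\le1/4$.} Write $1/\delta=m+\theta$, with integer $m\ge4$ and $0\le\theta<1$. Independently assign each index to one of $T_1,\ldots,T_m$ with probability $\delta$ each, or to $T_0$ with probability $\theta\delta$.

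Form $T\supseteq T_0$ by adding every other index independently with probability $(\delta-\theta\delta)/(1-\theta\delta)$. Then $T\sim\delta$. Given $T$, each of its elements belongs to $T_0$ independently with probability $\theta$. For fixed sets, put $V_0=\E[V_T\mid x_{T_0}]$. This variable is independent of $V_{T_1},\ldots,V_{T_m}$. Averaging over the sets gives
\[
\E V_0^2\le\frac\theta3,\qquad\E[fV_0]=\sum_S\theta^{|S|}\hat f(S)\hat h(S).
\]
For $k=2j+1\ge3$, we have $\theta-\theta^k\le j(\theta-\theta^3)\le0.385j$ and $jp^{j-1}\le1$. Hence $(\theta-\theta^k)p^{k/2}\le0.385p^{3/2}$. The second estimate in \eqref{eq:smooth} and Cauchy--Schwarz yield
\[
\E[fV_0]\ge\theta\Phi-0.385p^{3/2}.
\]
Combining this with Lemma \ref{lem:sum}, we obtain
\begin{equation}\label{eq:fractional}
(m+\theta)\Phi\le a_m\Bigl(1+\frac\theta{2m}\Bigr)+0.385p^{3/2}.
\end{equation}
Since $m\ge4$,
\begin{align*}
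\sqrt m\Bigl(1+\frac\theta{2m}\Bigr)&\le\frac{9/8}{\sqrt{5/4}}\sqrt{m+\theta}<\frac{1.0063}{\sqrt\delta},\\
1+\frac1{12m}&\le\frac{241}{240}\Bigl(1+\frac\delta{12}\Bigr).
\end{align*}
Multiply \eqref{eq:fractional} by $\delta$. Using Lemma \ref{lem:am}, $\gamma(\delta)\ge\frac2\pi\sqrt p$ and $p\le1/8$, we get
\[
\frac{\Phi}{\gamma(\delta)}\le1.0063\cdot\frac{241}{240}\cdot1.0234+0.385\pi p^2<1.06.
\]

\emph{Case 2: $1/4\le\delta\le1$.} Let $\omega=\sum_i\hat f(\{i\})^2\in[0,1]$. We derive one bound that decreases with $\omega$ and two that increase with it.

Obtain $y$ from $x$ by flipping each bit with probability $p$. Then $z=(x-y)/2$ is the required observation of $x$. Exchange $x$ and $y$, and use $|u-v|\le1-uv$ on $[-1,1]^2$, to get
\[
\Phi=\tfrac12\E[(f(x)-f(y))g(z)]\le\tfrac12\bigl(1-\E[f(x)f(y)]\bigr).
\]
Since $\E[f(x)f(y)]\ge(1-\delta)\omega$,
\begin{equation}\label{eq:down}
\Phi\le\ell(\omega,\delta):=\tfrac12\bigl(1-(1-\delta)\omega\bigr).
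\end{equation}
The remaining Fourier weight of $f$ is at most $1-\omega$ and lies in degrees at least three. Cauchy--Schwarz and \eqref{eq:smooth} therefore give
\begin{align}
\Phi^2/\delta&\le q_1(\omega,\delta):=\tfrac13\bigl(\omega+(1-\omega)\delta^2\bigr),\label{eq:up1}\\
\Phi^2/\delta&\le q_2(\omega,\delta):=\tfrac12\omega+\tfrac18(1-\omega)\delta^2.\label{eq:up2}
\end{align}
The power series of $\arcsin^2$ has nonnegative coefficients, so
\[
\frac{(1.07\,\gamma(\delta))^2}{\delta}\ge Q(\delta):=0.232\Bigl(1+\frac\delta6+\frac{2\delta^2}{45}\Bigr).
\]

Table \ref{tab:check} covers $[1/4,1]$ by four intervals. For each one, it specifies a threshold $b$ and a choice $q\in\{q_1,q_2\}$. The functions
\[
1.07\,\gamma(\delta)-\ell(b,\delta)\quad\text{and}\quad Q(\delta)-q(b,\delta)
\]
are concave in $\delta$. The table shows that they are positive at both endpoints, and hence on the whole interval. If $\omega\ge b$, then \eqref{eq:down} gives $\Phi\le1.07\,\gamma(\delta)$. If $\omega\le b$, the same conclusion follows from \eqref{eq:up1} or \eqref{eq:up2}. This proves \eqref{eq:erasure}.

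\begin{table}[h]
\centering
\caption{Endpoint checks. Values of $q$ are rounded up, and values of $1.07\gamma$ and $Q$ are rounded down.}\label{tab:check}
\begin{tabular}{cc|c|cc|cc}
$b$&$q$&$\delta$&$\ell(b,\delta)$&$1.07\gamma$&$q(b,\delta)$&$Q$\\\hline
0.68&$q_1$&0.25&0.245&0.2461&0.2334&0.2423\\
&&0.50&0.330&0.3566&0.2534&0.2539\\\hline
0.58&$q_1$&0.50&0.355&0.3566&0.2284&0.2539\\
&&0.70&0.413&0.4312&0.2620&0.2641\\\hline
0.46&$q_1$&0.70&0.431&0.4312&0.2416&0.2641\\
&&0.80&0.454&0.4664&0.2686&0.2695\\\hline
0.40&$q_2$&0.80&0.460&0.4664&0.2480&0.2695\\
&&1.00&0.500&0.5350&0.2750&0.2809
\end{tabular}
\end{table}

\end{document}
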